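\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\Oh}{\widehat{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A weight filtration for the $b_{10}$-local Adams $E_2$ page}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be the dual of the algebra of mod $3$ Steenrod reduced powers. Belmont
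constructed a spectral sequence converging to $b_{10}^{-1}\Ext_P(\F_3,\F_3)$,
which describes an infinite piece of the Adams $E_2$ page for the sphere, and
determined it as far as the $E_9$ page. We give a short proof of her theorem. We
filter $P$ so that $\xi_n$ and $\xi_{n-1}^3$ both have weight $1$. The localized
cohomology of the associated graded is then the desired $E_2$ page, and $d_4$
and $d_8$ follow from a few identities in the cobar complex. No machine
calculation is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The $E_2$ page $\Ext_A(\F_p,\F_p)$ of the Adams spectral sequence for the sphere
can be computed in any finite range, but it has no known closed form. One way to
reach infinitely many of its groups at once is to invert a non-nilpotent element.
Work of Adams \cite{adams} gives
$a_0^{-1}\Ext_A(\F_p,\F_p)\cong\F_p[a_0^{\pm1}]$, where $a_0$ detects $p$, and
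Palmieri \cite{palmieri} has developed a general theory of such periodicity
operators. At an odd prime the next one is $b_{10}$, which is not nilpotent even
though the homotopy class $\beta_1$ that it detects is.

Let $k=\F_3$, and let $P=k[\xi_1,\xi_2,\dots]$, with $|\xi_n|=2(3^n-1)$, be the
polynomial part of the dual Steenrod algebra $A$. Then $\Ext_P(k,k)$ is a summand
of $\Ext_A(k,k)$, and Belmont \cite[\S3]{b10} showed that it agrees with its
$b_{10}$-localization above a line of slope $\frac1{23}$. The main theorem of
\cite{b10} (see also \cite{thesis}) describes this localization by a spectral
sequence. Our goal is a short proof of that theorem, in the following form.

\begin{theorem}[Belmont]\label{main}
Let $D=k[\xi_1]/\xi_1^3$ and
$R=b_{10}^{-1}\Ext_D(k,k)=E[h_{10}]\otimes k[b_{10}^{\pm1}]$, where $E[-]$ denotes
an exterior algebra. There is a strongly convergent multiplicative spectral
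sequence
$$E_2^{s,t,u}\cong R[w_2,w_3,\dots]\implies b_{10}^{-1}\Ext_P^{s+t,u}(k,k),
\qquad d_r:E_r^{s,t,u}\to E_r^{s+r,t-r+1,u},$$
in which $w_n$ has degree $(s,t,u)=(1,1,2(3^n+1))$. Its differentials satisfy the
following.
\begin{enumerate}
\item For $r\geq2$, $d_r$ can be nonzero only if $r\equiv4$ or $8\pmod 9$.
\item The classes $h_{10}$, $b_{10}$ and $w_2$ are permanent cycles, and
$$d_4(w_n)=b_{10}^{-4}h_{10}w_2^2w_{n-1}^3\qquad\text{for }n\geq3.$$
\item Let $W_+=k[b_{10}^{\pm1}][w_2,w_3,\dots]$, and let $\partial$ be the
derivation of $W_+$ defined by $d_4(x)=h_{10}\partial x$. Then $d_8$ vanishes on
the classes coming from $W_+$, and
$$d_8(h_{10}x)=b_{10}\partial^2x\qquad\text{for all }x\in W_+.$$
\end{enumerate}
\end{theorem}

Belmont conjectures that $E_9=E_\infty$; we do not address this.

The only earlier proof we know is Belmont's, which occupies Sections 2 and 4--7
and Appendix A of \cite{b10}. It uses an Adams spectral sequence in the stable
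category of $P$-comodules, the \emph{MPASS}. The $E_2$ page is found by
calculating a Hopf algebroid of co-operations, including its antipode and
coproduct. The differentials $d_4(w_3)$ and $d_4(w_4)$ are read from a
computer-generated chart. For $n\geq5$, $d_4(w_n)$ is forced by passing to a
quotient $P_n$ of $P$ and playing two further spectral sequences against each
other. The proof below needs none of these steps. It treats all $n\geq 3$ together,
and it computes the coefficient of $d_4$ directly.

\subsection{Main tool}
Write $x_n=\xi_n$ and $y_n=\xi_{n-1}^3$ for $n\geq2$. Every monomial of $P$ has a
unique expression
\begin{equation}\label{monomial}
\xi_1^a\prod_{n\geq2}x_n^{i_n}y_n^{j_n}\qquad\text{with }0\leq a,i_n\leq2,
\end{equation}
and we define its \emph{weight} to be $\sum(i_n+j_n)$. Our spectral sequence comes
from filtering the cobar complex of $P$ by weight. The associated graded of $P$ is
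built from copies of the Heisenberg coproduct
$$x_n\mapsto x_n\otimes1+1\otimes x_n+\xi_1\otimes y_n,$$
which interact only through $\xi_1$. Each copy contributes one polynomial generator
$w_n$. The terms of the coproduct that we have discarded raise weight, and the
first of them produces $d_4$.

Filtering a cobar complex in this way is the method of the May spectral sequence
(\cite{may}, \cite[\S3.2]{ravenel}); localized May spectral sequences are used, for
example, by Guillou and Isaksen \cite{GI}. What is new here is the choice of
filtration. Several ingredients are adapted from \cite{b10}: the cobar
representatives for $w_n$ and the degree argument for (1) (\S2 there), the formulas
for a twisting morphism (\S8), the use of the differential on $b_{n-1,0}$ (\S6), and
the cochain identity behind $d_8$ (\S7). We prove each of these in the form we need,
and no result of \cite{b10} is assumed.

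\subsection{Outline}
Section \ref{sec:overview} constructs the spectral sequence and records the
constraints imposed by degrees. Section \ref{sec:E2} computes its initial page,
Section \ref{sec:d4} computes $d_4$, and Section \ref{sec:d8} computes $d_8$.
Convergence is checked in Appendix \ref{app:convergence}. Appendix
\ref{app:MPASS}, which is not needed for Theorem \ref{main}, shows that our
spectral sequence is isomorphic to the MPASS from $E_2$ on.

\section{Overview of the weight spectral sequence}\label{sec:overview}
For a commutative Hopf algebra $C$ concentrated in even degrees, let $\Omega(C)$ be
the normalized cobar complex. This is the tensor algebra on the augmentation ideal,
with $[p]$ in homological degree $1$. The differential is determined by the graded
Leibniz rule and $d[p]=\sum[p'|p'']$, where $\sum p'\otimes p''$ is the reduced
coproduct of $p$. Over $k$, its cohomology is the graded-commutative ring
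$\Ext_C(k,k)$. We write
$$b(p)=[p|p^2]+[p^2|p],\qquad\alpha=[\xi_1],\qquad\beta=[\xi_1^2].$$
In $\Omega(P)$ we have $d\alpha=0$ and $d\beta=-\alpha^2$. The class $h_{10}$ is
represented by $\alpha$, and we use the name $b_{10}$ also for the cocycle
$b(\xi_1)=\alpha\beta+\beta\alpha$.

As in \cite{b10}, $\xi_n$ denotes the conjugate of Milnor's generator, so that
$\Delta\xi_n=\sum_{i+j=n}\xi_i\otimes\xi_j^{3^i}$. Thus $\xi_1$ is primitive, and
\begin{equation}\label{coproduct}
\begin{aligned}
\Delta x_n&=x_n\otimes1+1\otimes x_n+\xi_1\otimes y_n
 +\sum_{i=2}^{n-1}x_i\otimes y_{n-i+1}^{3^{i-1}},\\
\Delta y_n&=y_n\otimes1+1\otimes y_n
 +\sum_{i=2}^{n-1}y_i\otimes y_{n-i+1}^{3^{i-1}}.
\end{aligned}
\end{equation}
Call the terms under the summation signs \emph{error terms}. Each has at least three
$y$'s in its right-hand factor. Products are put in the form \eqref{monomial} using
the relations $\xi_1^3=y_2$ and $x_n^3=y_{n+1}$.

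\begin{definition}
Let $F^sP$ be the span of the monomials of weight at least $s$, and filter tensor
powers of $P$ by total weight. Let
$$\Gamma=k[\xi_1,x_2,y_2,x_3,y_3,\dots]/(\xi_1^3,x_2^3,x_3^3,\dots)$$
be the Hopf algebra in which $\xi_1$ and the $y_n$ are primitive and $x_n$ has
reduced coproduct $\xi_1\otimes y_n$. It has the monomials \eqref{monomial} as a
basis, and it is graded by both weight and internal degree.
\end{definition}

\begin{lemma}\label{gr}
The coproduct of $P$ preserves the filtration, and the associated graded coalgebra
is $\Gamma$.
\end{lemma}
\begin{proof}
Take a monomial \eqref{monomial} of weight $s$ and expand its coproduct by choosing
one term from the coproduct of each factor. If no error term is chosen, then $x_n$
occurs at most $i_n\leq2$ times in the product, so the only relation that can apply
is $\xi_1^3=y_2$. If it applies, the product has weight greater than $s$ in
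$P\otimes P$ and is zero in $\Gamma\otimes\Gamma$. Otherwise the product has weight
$s$ and is the same in both.

Multiplying a monomial by $y_n$ raises its weight by $1$, and multiplying by $x_n$
lowers it by at most $1$. So multiplying by an error term raises weight by at least
$2$. If $q\geq1$ error terms are chosen, then the other chosen terms have a product
of weight at least $s-q$, and the whole product has weight at least $s+q$.
\end{proof}

The filtration does not respect the product of $P$. This is harmless, because the
product in $\Omega(P)$ is concatenation. So $\Omega(P)$ is a filtered differential
graded algebra with associated graded $\Omega(\Gamma)$, and there is a
multiplicative spectral sequence from $\Ext_\Gamma(k,k)$ to $\Ext_P(k,k)$. The class
$b_{10}$ is a central permanent cycle of weight $0$. Inverting it gives the
\emph{weight spectral sequence}
$$E_1=b_{10}^{-1}\Ext_\Gamma(k,k)\implies b_{10}^{-1}\Ext_P(k,k),$$
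which is again multiplicative. Since filtered colimits are exact, it is the spectral
sequence of the filtered complex
$$\Oh=\colim\big(\Omega(P)\xrightarrow{\ \cdot b_{10}\ }\Omega(P)
\xrightarrow{\ \cdot b_{10}\ }\cdots\big).$$
The maps here are right multiplications, so $\Oh$ is a left $\Omega(P)$-module. An
element of $E_1^{s,t,u}$ has weight $s$, homological degree $s+t$ and internal degree
$u$. Following \cite{b10}, we also use the degree $u'=u-6(s+t)$, which multiplication
by $b_{10}$ preserves and every differential lowers by $6$.

For $n\geq2$, define the weight $1$ cochain
$$\omega_n=[\xi_1|x_n]-[\xi_1^2|y_n]=\alpha[x_n]-\beta[y_n].$$
In $d\omega_n=-\alpha\,d[x_n]+\alpha^2[y_n]+\beta\,d[y_n]$, the two terms
$\pm\alpha^2[y_n]$ cancel, and \eqref{coproduct} leaves
\begin{equation}\label{d-omega}
d\omega_n=-\sum_{i=2}^{n-1}\omega_i\,\big[y_{n-i+1}^{3^{i-1}}\big]
\qquad\text{in }\Omega(P).
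\end{equation}
In particular $\omega_2$ is a cocycle in $\Omega(P)$, and every $\omega_n$ is a
cocycle in $\Omega(\Gamma)$. Let $w_n\in E_1$ be the class of $(-1)^n\omega_n$.
Theorem \ref{E1} below says that $E_1=R[w_2,w_3,\dots]$. Thus $E_1=W_+\oplus W_-$,
where $W_-=h_{10}W_+$, and the generators have the following degrees.
\begin{center}\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|}
\hline element&$s$&$t$&$u$&$u'$\\\hline\hline
$h_{10}$&$0$&$1$&$4$&$-2$\\\hline
$b_{10}$&$0$&$2$&$12$&$0$\\\hline
$w_n$&$1$&$1$&$2(3^n+1)$&$2(3^n-5)$\\\hline
\end{tabular}
\end{center}

\begin{lemma}\label{sparse}
Suppose $E_1^{s,t,u}\neq0$. If $s+t$ is even, this group lies in $W_+$ and
$s\equiv-u'\pmod9$. If $s+t$ is odd, it lies in $W_-$ and $s\equiv7-u'\pmod9$.
Consequently, for $r\geq1$, the differential $d_r$ vanishes on classes from $W_+$
unless $r\equiv4\pmod9$, and on classes from $W_-$ unless $r\equiv8\pmod9$.
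\end{lemma}
\begin{proof}
We have $u'(w_n)\equiv-1\pmod9$. So the monomial
$b_{10}^ih_{10}^\epsilon w_{n_1}\cdots w_{n_s}$ has $u'\equiv-s-2\epsilon\pmod 9$, and
its homological degree has the parity of $\epsilon$. A nonzero $d_r$ changes this
parity, adds $r$ to $s$, and subtracts $6$ from $u'$. Hence $-6\equiv-r-2$ if the
source has $\epsilon=0$, and $-6\equiv-r+2$ if it has $\epsilon=1$.
\end{proof}

In particular $E_1=E_2=E_3=E_4$.

\section{Localized cohomology of $\Gamma$}\label{sec:E2}
In this section we prove the following.

\begin{theorem}\label{E1}
The ring $b_{10}^{-1}\Ext_\Gamma(k,k)$ is polynomial over $R$ on the classes
$\omega_2,\omega_3,\dots$. In it we have
\begin{equation}\label{relations}
[y_n]=-b_{10}^{-1}h_{10}\,\omega_n,\qquad b(y_n)=-b_{10}^{-2}\,\omega_n^3.
\end{equation}
\end{theorem}

Let $Z=k[z_2,z_3,\dots]$, where $z_n$ has weight $1$, homological degree $0$ and
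internal degree $2(3^n-5)$. We will show that $b_{10}^{-1}\Ext_\Gamma(k,k)$ is no
larger than $R\otimes Z$, and then map it onto $R\otimes Z$.

\subsection{Vector space structure}
A $D$-comodule is a graded module $X$ over $k[\delta]/\delta^3$, where $\delta x$ is
the coefficient of $\xi_1$ in the coaction on $x$. The groups $\Ext_D(k,X)$ are the
cohomology of
\begin{equation}\label{periodic}
X\xrightarrow{\ \delta\ }\Sigma^4X\xrightarrow{\ \delta^2\ }\Sigma^{12}X
\xrightarrow{\ \delta\ }\Sigma^{16}X\xrightarrow{\ \delta^2\ }\cdots,
\end{equation}
with $b_{10}$ acting by the periodicity. If $X$ is free, then so is its tensor
product with any comodule, and $b_{10}^{-1}\Ext_D(k,X)=0$.

Regard $D$ as the quotient of $\Gamma$ by the $x_n$ and $y_n$. Let
$N_n=k[x_n,y_n]/x_n^3$, a left subcomodule of $\Gamma$, and put
$\overline N_n=N_n/k$. Then $N=\bigotimes_nN_n$ is the cotensor product
$\Gamma\cotensor_Dk$. For a $\Gamma$-comodule $X$, the standard isomorphism
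$N\otimes X\cong\Gamma\cotensor_DX$ and the change of rings theorem
\cite[A1.3.13]{ravenel} give $\Ext_\Gamma(k,N\otimes X)\cong\Ext_D(k,X)$. We apply this
to a resolution of the kind used by Davis and Mahowald \cite{DM}.

\begin{lemma}\label{resolution}
There is a spectral sequence of $k[b_{10}]$-modules, graded by weight and internal
degree,
$$\bigoplus_{j_2+j_3+\cdots=j}
\Ext_D^i\Big(k,\bigotimes_n\overline N_n^{\otimes j_n}\Big)
\implies\Ext_\Gamma^{i+j}(k,k).$$
In weight $s$, only the terms with $j\leq s$ are nonzero.
\end{lemma}
\begin{proof}
Tensor $0\to k\to N_n\to\overline N_n\to0$ with the powers of $\overline N_n$ and
splice. This gives a resolution of $k$ by the $\Gamma$-comodules
$N_n\otimes\overline N_n^{\otimes j}$. The tensor product of these resolutions over
all $n$ involves only finitely many factors in each internal degree. It is therefore
a resolution of $k$, with $j$th term
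$\bigoplus N\otimes\bigotimes_n\overline N_n^{\otimes j_n}$. Apply
$\Ext_\Gamma(k,-)$ and change rings. The last claim holds because $\overline N_n$
lies in positive weights.
\end{proof}

\begin{lemma}\label{bound}
In each tridegree, the dimension of $b_{10}^{-1}\Ext_\Gamma(k,k)$ is at most that of
$R\otimes Z$, which is finite.
\end{lemma}
\begin{proof}
The spectral sequence of Lemma \ref{resolution} has finitely many columns in each
weight, so it still converges after $b_{10}$ is inverted. On $N_n$, the operator
$\delta$ is the derivation with $\delta x_n=y_n$ and $\delta y_n=0$. For $m\geq2$, the
weight $m$ part $k\{x_n^2y_n^{m-2},x_ny_n^{m-1},y_n^m\}$ is free, since
$\delta^2(x_n^2y_n^{m-2})=2y_n^m$. So after localizing we may replace $\overline N_n$
by its weight $1$ part
$$M_n=k\{x_n,y_n\}\cong z_n\cdot(D/k),$$
where $z_n$ records the shift in weight and internal degree. For any $X$, the middle
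term of $0\to X\to D\otimes X\to(D/k)\otimes X\to0$ is free, so the connecting
homomorphism is an isomorphism
\begin{equation}\label{shift}
b_{10}^{-1}\Ext_D^i(k,M_n\otimes X)\cong z_n\cdot b_{10}^{-1}\Ext_D^{i+1}(k,X).
\end{equation}
By induction, the summand indexed by $(j_2,j_3,\dots)$ localizes to
$\prod z_n^{j_n}\cdot b_{10}^{-1}\Ext_D^{i+j}(k,k)$, and it contributes to homological
degree $i+j$. The sum of these groups is $R\otimes Z$.
\end{proof}

\subsection{Multiplicative structure}
The map used in the next proof is modeled on the twisting morphism of
\cite[\S8]{b10}. On $\Gamma$ it becomes a map of Hopf algebras.

\begin{proof}[Proof of Theorem \ref{E1}]
Define a ring homomorphism $\theta:\Gamma\to D\otimes Z$ by
$$\theta(\xi_1)=\xi_1,\qquad\theta(x_n)=z_n\xi_1^2,\qquad\theta(y_n)=-z_n\xi_1.$$
It preserves weight and internal degree. Regard $D\otimes Z$ as a Hopf algebra over
$Z$. Then $\theta$ respects coproducts, because the reduced coproduct of $\xi_1^2$ is
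$-\xi_1\otimes\xi_1$. So it induces a map of differential graded algebras
$\Omega(\Gamma)\to\Omega(D)\otimes Z$, and hence a map of $R$-algebras
$$\theta_*:b_{10}^{-1}\Ext_\Gamma(k,k)\to R\otimes Z.$$
Directly from the definitions,
$$\theta_*(\omega_n)=b_{10}z_n,\qquad\theta_*[y_n]=-h_{10}z_n,\qquad
\theta_*b(y_n)=-b_{10}z_n^3.$$
The first formula shows that $\theta_*$ is onto, so it is an isomorphism by Lemma
\ref{bound}. The other two then give \eqref{relations}.
\end{proof}

\section{Computation of $d_4$}\label{sec:d4}
We have seen that $h_{10}$, $b_{10}$ and $w_2$ are represented by cocycles in
$\Omega(P)$. So $d_4$ is determined by the following result.

\begin{theorem}\label{d4}
For $n\geq3$, we have $d_4(w_n)=b_{10}^{-4}h_{10}w_2^2w_{n-1}^3$.
\end{theorem}

By \eqref{d-omega}, the leading term of $d\omega_n$ is $-\omega_2[y_{n-1}^3]$, of weight
$4$. The next lemma lets us trade it for a term of weight $5$, at the cost of a
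factor of $b_{10}$. For $m=2$ it is the classical relation
$h_{12}b_{10}=b_{11}h_{11}$, and for larger $m$ it corresponds to the differential on
$b_{m,0}$ in \cite[\S6.4]{b10}. We obtain it by the familiar device of lifting to
$\Z$ and dividing by $3$ (compare \cite[\S4.3]{ravenel}).

\begin{lemma}\label{gamma}
For each $m\geq2$ there is a $2$-cochain $\gamma_m\in F^3\Omega(P)$ with
$$d\gamma_m\equiv[y_m^3]\,b_{10}-b(y_m)\,[y_2]\pmod{F^6}.$$
\end{lemma}
\begin{proof}
Let $H=\Z[\xi,x,y]$ be the Hopf algebra in which $\xi$ and $y$ are primitive and $x$
has reduced coproduct $\xi\otimes y$. The element $v=\xi y-x$ satisfies
$\Delta v=v\otimes1+1\otimes v+y\otimes\xi$. Cubing this, we find that
$$d[v^3]=[y^3|\xi^3]+3\gamma$$
for some $\gamma\in\Omega(H)$. The cochain $\gamma$ is a combination of terms $[p|q]$,
where $p$ and $q$ are monomials of degree at most $2$ in $x$, and $pq$ has total
degree $3$ in $x$ and $y$. Now apply $d$. Since $d[\xi^3]=3b(\xi)$,
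$d[y^3]=3b(y)$, and $\Omega(H)$ is torsion-free, we get
$$d\gamma=[y^3]\,b(\xi)-b(y)\,[\xi^3].$$

Let $\varphi:H\to P$ be the ring homomorphism sending $\xi,x,y$ to $\xi_1,x_m,y_m$,
and put $\gamma_m=\varphi(\gamma)$. Consider a monomial $p=\xi^ax^iy^j$ with $i\leq2$.
Then $\varphi(p)$ has weight at least $i+j$. The difference
$\Delta\varphi(p)-(\varphi\otimes\varphi)\Delta p$ is the sum of those products of
terms from \eqref{coproduct} that involve an error term. Such a product has at most
two factors from among the $x_n$, so no relation $x_n^3=y_{n+1}$ applies to it. As an
error term has weight at least $4$, the product has weight at least $i+j+3$. It
follows that $\gamma_m\in F^3$ and $d\gamma_m\equiv\varphi(d\gamma)\pmod{F^6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{d4}]
The terms of \eqref{d-omega} with $i\geq3$ lie in $F^{10}$, and $\omega_2$ is a
cocycle of weight $1$. So Lemma \ref{gamma} gives
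$$d(\omega_nb_{10}+\omega_2\gamma_{n-1})\equiv-\omega_2\,b(y_{n-1})\,[y_2]\pmod{F^7}.$$
Since $\omega_2\gamma_{n-1}\in F^4$, the cochain in parentheses represents
$b_{10}\omega_n$ in weight $1$. The right-hand side has weight $5$, and by
\eqref{relations} its class in $E_1$ is
$$-\omega_2\cdot\big(-b_{10}^{-2}\omega_{n-1}^3\big)\cdot
\big(-b_{10}^{-1}h_{10}\omega_2\big)=-b_{10}^{-3}h_{10}\omega_2^2\omega_{n-1}^3.$$
Thus $d_4(\omega_n)=-b_{10}^{-4}h_{10}\omega_2^2\omega_{n-1}^3$. Substituting
$w_n=(-1)^n\omega_n$ removes the sign.
\end{proof}

\section{Higher differentials}\label{sec:d8}
The differential $d_8$ is the case $r=4$ of the next statement, which is
\cite[Proposition 7.1]{b10}. We use the same cochains as Belmont. Because our
spectral sequence is sparse already at $E_1$, we can find them in one step, without
induction.

\begin{proposition}\label{d8}
Let $r\equiv4\pmod9$, and let $\bar x,\bar y,\bar z\in W_+$ be homogeneous. Suppose
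that $\bar x$ survives to $E_r$, that $d_r(\bar x)=h_{10}\bar y$, and that
$d_4(\bar y)=h_{10}\bar z$. Then $h_{10}\bar x$ survives to $E_{r+4}$, and
$d_{r+4}(h_{10}\bar x)=b_{10}\bar z$.
\end{proposition}
\begin{proof}
We work in $\Oh$. Let $\bar x\neq0$ have weight $s$, and put $q=s+r$. Choose a
representative $z\in F^{q+4}$ of $\bar z$, so that $dz\in F^{q+5}$. By the two given
differentials, we can then choose representatives $y\in F^q$ of $\bar y$ and
$x\in F^s$ of $\bar x$, in that order, with
$$dy\equiv\alpha z\pmod{F^{q+5}},\qquad dx\equiv\alpha y\pmod{F^{q+1}}.$$
The cochain $\rho=dx-\alpha y+\beta z$ lies in $F^{q+1}$, and
$$d\rho=\alpha\,dy-\alpha^2z-\beta\,dz\in F^{q+5}.$$
By Lemma \ref{sparse}, in the homological and internal degree of $dx$, the $E_1$ page
is concentrated in weights congruent to $q$ mod $9$. So $F^{q+1}/F^{q+5}$ has no
cohomology in this bidegree, and $\rho$ is a coboundary there. After changing $x$ by
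an element of $F^{q+1}$, we therefore have
$$dx\equiv\alpha y-\beta z\pmod{F^{q+5}}.$$
Now $\alpha x-\beta y$ represents $h_{10}\bar x$, and modulo $F^{q+5}$,
\[
d(\alpha x-\beta y)=-\alpha\,dx+\alpha^2y+\beta\,dy
\equiv(\alpha\beta+\beta\alpha)z=b_{10}z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The weight spectral sequence converges strongly by Proposition \ref{convergence}.
Theorem \ref{E1} and Lemma \ref{sparse} give its $E_2$ page and part (1). Part (2)
is Theorem \ref{d4} together with the sentence preceding it. For part (3), Lemma
\ref{sparse} shows that $d_8$ vanishes on classes from $W_+$. For the classes in
$W_-$, apply Proposition \ref{d8} with $r=4$ to $x$, $\partial x$ and $\partial^2x$.
\end{proof}

\begin{remark}
The operator $\partial^3$ is a derivation that kills the generators of $W_+$, so it
is zero, and
$$E_9\cong\frac{\ker\partial}{\im\partial^2}\ \oplus\
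h_{10}\cdot\frac{\ker\partial^2}{\im\partial}.$$
\end{remark}

\appendix

\section{Convergence of the localized spectral sequence}\label{app:convergence}
As in \cite[Appendix A]{b10}, convergence follows from a vanishing region whose
boundary is parallel to multiplication by $b_{10}$.

\begin{proposition}\label{convergence}
The cohomology of $F^s\Oh$ vanishes in degrees $u'<6s-2$. Hence the weight spectral
sequence converges strongly to $b_{10}^{-1}\Ext_P(k,k)$, with a finite filtration in
each bidegree.
\end{proposition}
\begin{proof}
Every $x_n$ and $y_n$ has internal degree at least $12$. So the weight $s$ part of
$\bigotimes\overline N_n^{\otimes j_n}$ lies in internal degrees at least $12s$. By
\eqref{periodic}, its $\Ext_D^i$ lies in internal degrees $u\geq12s+6i-2$. In Lemma
\ref{resolution} this group contributes to homological degree $i+j\leq i+s$.
Therefore the weight $s$ part of $\Ext_\Gamma(k,k)$ vanishes for $u'<6s-2$.

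The complex $F^s\Omega(P)$ is finite-dimensional in each internal degree, so its
cohomology also vanishes for $u'<6s-2$. Passing to the colimit preserves $u'$, which
proves the first claim. In any given bidegree, we may thus replace $\Oh$ by the
finitely filtered complex $\Oh/F^S\Oh$, for $S$ large, without changing either the
cohomology or the spectral sequence.
\end{proof}

\section{Comparison with the MPASS}\label{app:MPASS}
Let $B=P\cotensor_Dk=k[\xi_1^3,\xi_2,\xi_3,\dots]$ and $\overline B=B/k$. The
spectral sequence studied in \cite{b10} has
$E_1^{s,t}=b_{10}^{-1}\Ext_D^t(k,\overline B^{\otimes s})$. We use two general facts
about spectral sequences of this type; see \cite[\S1]{cess} and
\cite[\S1.4]{palmieri}.
\begin{enumerate}
\item From $E_1$ on, it is the $b_{10}$-localization of the spectral sequence of the
filtration $G$ of $\Omega(P)$, where $G^s$ is spanned by the tensors with at least
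$s$ entries in $\ker(P\to D)$.
\item If $\Lambda=b_{10}^{-1}\Ext_D(k,B)$ is flat over $R$, then $(R,\Lambda)$ is a
Hopf algebroid, $(E_1,d_1)$ is its cobar complex, and $E_2=\Ext_\Lambda(R,R)$.
\end{enumerate}
Since $\ker(P\to D)=F^1P$, we have $G^s\subseteq F^s$. So the identity of $\Omega(P)$
induces a map from the MPASS to the weight spectral sequence.

\begin{proposition}
This map is an isomorphism from $E_2$ on. In particular, Theorem \ref{main} holds for
the MPASS.
\end{proposition}
\begin{proof}
By \eqref{monomial} and \eqref{coproduct}, the multiplication of $B$ gives an
isomorphism of $D$-comodules $\bigotimes_nN_n\cong B$. We saw that $N_n$ is the sum of
$k$, $M_n$ and a free comodule. Let $e_n\in\Ext_D^1(k,M_n)$ correspond to
$z_nb_{10}$ under \eqref{shift}. Connecting homomorphisms commute with cross products
up to sign, so multiplication by $e_n$ is an isomorphism from
$b_{10}^{-1}\Ext_D(k,X)$ to $b_{10}^{-1}\Ext_D(k,M_n\otimes X)$. Also $e_n^2=0$ by
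graded commutativity. Hence $\Lambda=R\otimes E[e_2,e_3,\dots]$. The two units of
$\Lambda$ agree, because $h_{10}$ and $b_{10}$ come from $\Ext_P(k,k)$.

Next we show that $E_1^{2,1,2(3^n+1)}=0$. The quantity $(u-6t)/2$ is $3^n-2$ on this
group. On a basis element
$b_{10}^ah_{10}^\epsilon\big[\prod_{i\in I}e_i\,\big|\prod_{j\in J}e_j\big]$ of
$E_1^{2,*,*}$, where $I$ and $J$ are nonempty, it is
$$\sum_{i\in I}(3^i-2)+\sum_{j\in J}(3^j-2)-\epsilon.$$
If all the indices are less than $n$, this is at most
$2(3^2+\dots+3^{n-1})=3^n-9$. Otherwise it is at least $(3^n-2)+7-1$. So the group
vanishes. By \eqref{periodic} it vanishes even before localization, since $t>0$.

It follows that each $e_n$ is primitive. Therefore the $E_2$ page of the MPASS is
polynomial over $R$ on classes of degree $(1,1,2(3^n+1))$, and the two $E_2$ pages
have the same finite dimension in each tridegree. It also follows that the cochain
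$\omega_n\in G^1$, whose coboundary lies in $G^2$ by \eqref{d-omega}, is a
$d_1$-cycle. The filtration $G$ is multiplicative, so by Theorem \ref{E1} the map of
$E_2$ pages is onto. It is therefore an isomorphism, and so are the maps of all later
pages.
\end{proof}

\end{document}
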